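# Probabilistic Reconciliation with Guaranteed Scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reconciling point forecasts by projection never increases the squared error, whatever the outcome. We prove guarantees of this kind for probabilistic forecasts. For real-valued variables, we project each sample and add Student noise scaled by its incoherence. On every hierarchy and for every incoherent base forecast, this lowers the energy score by the same positive amount at all outcomes. It is the only sample-wise rule that never raises the score. For counts, we give a sequential rule under which the total log score is never worse than that of the base forecasts, and none of the $n$ series ever loses more than $\log n$ in total. The bound $\log n$ is optimal. The rule runs in polynomial time on trees and on temporal hierarchies with a fixed number of levels. Its guarantee becomes intractable as soon as two groupings cross.

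## 1. Introduction

Sales, demand and case counts are usually forecast at several levels of aggregation. The *base forecasts*, produced one series at a time, violate the summing constraints. *Reconciliation* replaces them with *coherent* forecasts that respect the constraints. For point forecasts this practice rests on a theorem: projection onto the coherent subspace never increases the total squared error (van Erven and Cugliari, 2015; Panagiotelis et al., 2021).

Probabilistic forecasts are reconciled by mapping samples to the coherent subspace (Panagiotelis et al., 2023) or, for counts, by conditioning on virtual evidence (Corani, Azzimonti and Rubattu, 2022). These methods are judged by the energy score and by the scores of the individual series. They often do well in experiments, but both can make the forecast worse. We ask whether probabilistic reconciliation can be guaranteed to help, and at what cost.

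Our first contribution is a probabilistic counterpart of the projection theorem. A closed-form rule lowers the energy score at every outcome, assuming only that the base forecast has a finite score (Theorem 1). No other sample-wise rule has this property, and in general none has it for counts (Theorem 2).

Our second contribution is a rule for counts, based on Jeffrey's rule instead of virtual evidence. It protects every individual series as well as the total, with no assumption on the data (Theorem 3), and its bound cannot be improved (Theorem 4). We also determine the grouping schemes on which the guarantee can be attained efficiently (Theorem 5).

Section 2 fixes the notation and Section 3 reviews earlier work. Sections 4 and 5 treat real-valued and count variables. Proofs are in the appendices.

## 2. Hierarchies and Scores

A hierarchy has $m\ge1$ bottom series $b$ and $n$ series in total, related by $y=Sb$. The summing matrix $S$ has entries in $\{0,1\}$, has no zero row, and contains the identity as its bottom block. This covers trees, grouped series and temporal hierarchies (Athanasopoulos et al., 2017). The coherent subspace is $\mathfrak s=S\mathbb R^m$.

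Fix a positive definite matrix $W$ and let $\|x\|^2=x^\top W^{-1}x$. Define
$$
\Omega=S(S^\top W^{-1}S)^{-1}S^\top,\qquad \Pi=\Omega W^{-1}.
$$
Then $\Pi$ is the orthogonal projection onto $\mathfrak s$ for this norm. When $W$ is the covariance of the base errors, $\Pi$ and $\Omega$ are the projection and covariance of minT (Wickramasuriya et al., 2019). The point-forecast guarantee is the identity
$$
\|x-y\|^2=\|\Pi x-y\|^2+\|x-\Pi x\|^2,\qquad y\in\mathfrak s. \tag{1}
$$

**Energy score.** Fix $0<\alpha<2$. For a distribution $P$ with a finite moment of order $\alpha$,
$$
\mathrm{ES}(P,y)=E\|X-y\|^\alpha-\tfrac12E\|X-X'\|^\alpha ,
$$
where $X,X'$ are independent draws from $P$. The usual choice is $W=I$ and $\alpha=1$. If $Y,Y'$ are further independent draws from $Q$, the *energy distance* is
$$
\mathcal D(P,Q)=2E\|X-Y\|^\alpha-E\|X-X'\|^\alpha-E\|Y-Y'\|^\alpha .
$$
It is nonnegative and vanishes only if $P=Q$ (Székely and Rizzo, 2013). Also $E[\mathrm{ES}(P,Y)-\mathrm{ES}(Q,Y)]=\tfrac12\mathcal D(P,Q)$.

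**Scores of a single series.** For a probability mass function (pmf) $p$ with distribution function $F$, the log score is $-\log p(y)$. The ranked probability score (RPS) is $\sum_k(F(k)-\mathbb 1\{y\le k\})^2$. For all scores, lower is better.

## 3. Probabilistic Reconciliation

Panagiotelis et al. (2023) push the base forecast through an affine map, fitted by optimizing a score on past data. Wickramasuriya (2024) proves that minT is the best projection for the expected log score under Gaussian assumptions.

For counts, Corani et al. (2022) use $\tilde p(b)\propto\prod_j\hat p_j((Sb)_j)$, where $\hat p_j$ is the base pmf of series $j$. Zambon et al. (2024a,b) develop samplers for this distribution. Zhang et al. (2024) train a linear map on pmfs with the Brier score. A recent account of the area is in Zambon et al. (2026).

**Definition 1.** A coherent forecast *dominates* a base forecast under a score if, at every coherent outcome, its score is at most that of the base forecast.

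To our knowledge, none of these methods has been shown to dominate under the energy score or under the summed scores of the series. Sections 4 and 5.2 show that projection and conditioning do not. The *joint* log score is uninformative here, since even bottom-up always dominates the product of the base pmfs.

Conditioning can be harmful even when the base forecasts are exactly right. Take the minimal hierarchy $U=B_1+B_2$ with independent fair bits $B_1,B_2$. Conditioning turns the correct forecast $(\frac14,\frac12,\frac14)$ of $U$ into $(\frac16,\frac23,\frac16)$. This costs $\frac12\log\frac98$ in expected log score at every round.

The existence of dominating forecasts on finite outcome spaces goes back to de Finetti; see Predd et al. (2009) and, for the underlying Pythagorean inequality, Grünwald and Dawid (2004). Those results give neither a formula nor an efficient algorithm, and they control only a total score.

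## 4. Reconciliation of real-valued forecasts

Projection discards the incoherent part of each sample. We return it to the forecast as coherent noise. Draw, independently,
$$
X\sim\hat P,\qquad Z\sim N(0,\Omega),\qquad V\sim\chi^2_{m+\alpha},
$$
where $\hat P$ is the base forecast of the whole hierarchy. The reconciled sample is
$$
\boxed{\ \tilde X=\Pi X+\frac{\|X-\Pi X\|}{\sqrt V}\,Z\ } \tag{2}
$$
and we denote its distribution by $\tilde P$. It is coherent because $Z\in\mathfrak s$.

**Theorem 1.** *Let $\hat P$ be any distribution on $\mathbb R^n$ with a finite moment of order $\alpha$. For every $y\in\mathfrak s$,*
$$
\mathrm{ES}(\tilde P,y)=\mathrm{ES}(\hat P,y)-\tfrac12\mathcal D(\hat P,\tilde P).
$$
*The gain does not depend on $y$, and it is strictly positive unless $\hat P$ is already coherent. Every other coherent forecast has a strictly smaller worst-case gain.*

The base forecast may be a product of marginals, a dependent joint forecast or an ensemble. The rule needs no training data.

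In the language of potential theory, (2) is a *balayage* onto $\mathfrak s$ (Landkof, 1972). The Student density has the form of the Poisson kernel of Caffarelli and Silvestre (2007). We prove the identity we need directly.

**A numerical example.** Take the minimal hierarchy and $\alpha=1$. Let $\hat P$ be uniform on $\pm u$, where $u$ is a unit vector orthogonal to $\mathfrak s$, and let $\|y\|=\sqrt3$. The base forecast scores $1.5$. Projection scores $\sqrt3\approx1.73$, which is worse. Rule (2) scores $1.25$.

**Gaussian base forecasts.** If $\hat P=N(\hat y,W)$ and $m+\alpha>2$, then $\tilde P$ has the minT mean and covariance
$$
\Big(1+\frac{n-m+\|\hat y-\Pi\hat y\|^2}{m+\alpha-2}\Big)\,\Omega .
$$
So the reconciled variance grows when the base forecasts disagree, whereas the minT variance ignores their disagreement.

### 4.1 Uniqueness, and the obstacle for counts

A *sample-wise rule* replaces each base sample $x$ by a coherent sample drawn from a distribution $\kappa_x$. This distribution depends only on $x$ and has a finite moment of order $\alpha$. Deterministic maps, affine or not, are special cases.

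**Theorem 2.** *Suppose a sample-wise rule dominates, under the energy score, every base forecast supported on at most two points.*

*(a) If it maps $\mathbb R^n$ to $\mathfrak s$, it is rule (2). In particular, when $n>m$, no deterministic map has this property.*

*(b) If it maps $\mathbb N^n$ to $S\mathbb N^m$, with $\alpha=1$ and $m\ge2$, then $\Pi x$ is nonnegative for every $x\in\mathbb N^n$.*

The conclusion of (b) already fails on the minimal hierarchy with $W=I$, where $\Pi(0,1,0)=(\frac13,\frac23,-\frac13)$. A guarantee for counts must therefore use the whole base distribution.

## 5. Reconciliation of count forecasts

We now score each series separately. Let $K\ge1$ be a known bound on the bottom counts, and let $\mathcal C=S\{0,\dots,K\}^m$. Series $j$ takes values in $\{0,\dots,K_j\}$, where $K_j=K(S\mathbf 1)_j$. Any base mass above $K_j$ is moved to $K_j$, which can only improve both scores. For a pmf $Q$ on $\mathcal C$, we write $Q_j$ for its marginal on series $j$.

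### 5.1 Sequential updates

At round $t$ we receive the base pmfs, issue a coherent pmf $Q_t$, and observe $y_t\in\mathcal C$. In a temporal hierarchy a round is one top-level period. Forecasts and outcomes are arbitrary.

We allow $M$ *candidate* pmfs for each series. With $M=1$ the only candidate is the base forecast. Further candidates can be the marginals produced by bottom-up, by conditioning or by any other method. A candidate is indexed by $a=(j,l)$, with $l\le M$. Its *regret* under the score $\ell$ is
$$
R_a(T)=\sum_{t=1}^T\big[\ell(Q_{t,j},y_{t,j})-\ell(\hat p_{t,a},y_{t,j})\big].
$$
Under the log score, we set $R_a=-\infty$ once candidate $a$ has given probability zero to an observed value.

Let $\eta_j=1$ for the log score and $\eta_j=1/(4K_j)$ for the RPS. At round $t$, take weights $w_a\propto\exp(\eta_jR_a(t-1))$ summing to one, and solve the convex program
$$
Q_t\in\arg\min_{Q\text{ on }\mathcal C}\ \sum_{a=(j,l)}w_a\,\eta_j\sum_k\hat p_{t,a}(k)\,\ell(Q_j,k). \tag{3}
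$$
If all regrets are $-\infty$, any $Q_t$ may be used. The weights favour the series that reconciliation has served worst so far.

**Theorem 3.** *For the log score or the RPS, on every hierarchy and every sequence of forecasts and outcomes, rule (3) satisfies*
$$
\frac1{nM}\sum_{a=(j,l)}\exp\big(\eta_jR_a(T)\big)\le1\qquad\text{for all }T. \tag{4}
$$

For the log score with $M=1$, inequality (4) gives, at every time:

- $\sum_jR_j(T)\le0$, by Jensen's inequality, strictly unless all regrets are zero;
- $R_j(T)\le\log n$ for every series;
- at most a fraction $e^{-r}$ of the series have regret $r$ or more.

These bounds are on cumulative scores and do not grow with $T$. With $M$ candidates, each series stays within $\log(nM)$ of its own best candidate, even when the best candidates of different series contradict each other.

The potential in (4) adapts the method of Chernov and Vovk (2009) for experts who use different loss functions. For the log score and $M=1$, the solution of (3) satisfies
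$$
Q(y)=\sum_jw_j\,\hat p_j(y_j)\,Q(y\mid y_j).
$$
It is thus a fixed point of an average of updates by Jeffrey's rule, the classical alternative to virtual evidence (Chan and Darwiche, 2005). Such averages were used by Vomlel (2004) to merge inconsistent marginals. Unlike conditioning, (3) leaves the base forecasts unchanged when they are the marginals of a coherent distribution and all weights are positive.

Call a hierarchy *connected* if its bottom series cannot be split into two nonempty groups with no series meeting both. Any hierarchy with a grand total is connected.

**Theorem 4.** *On a connected hierarchy, suppose a rule issues coherent forecasts and guarantees log-score regret $R_j(T)\le\rho$ for all $j$, all $T$ and all sequences. Then $\rho\ge\log n$.*

The worst-case price of coherence for a single series is therefore exactly $\log n$, whatever the shape of the connected hierarchy.

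### 5.2 Reconciling a Minimal Hierarchy

We use the example of Corani et al. (2022). The base pmfs of $B_1$ and $B_2$ are uniform on $\{0,1\}$, and that of $U$ is $(.5,.2,.3)$. The table compares conditioning with the first round of (3). The gain is the decrease in the summed log scores of the three series.

| Outcome $(B_1,B_2)$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ |
|---|---|---|---|---|
| Conditioning: probability | .417 | .167 | .167 | .250 |
| Conditioning: gain | .126 | .483 | .483 | −.547 |
| Rule (3): probability | .437 | .101 | .101 | .360 |
| Rule (3): gain | .015 | .006 | .006 | .022 |

At the outcome $(1,1)$, conditioning is worse on all three series. Rule (3) has a positive total gain at every outcome.

### 5.3 Reconciling Poisson base forecasts

For some parametric forecasts, domination needs only an $m$-dimensional convex program, on any hierarchy and with unbounded counts. The argument is the information projection of Csiszár (1975).

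**Proposition 1.** *Let the base pmfs be $f(\cdot\mid\lambda_j)$ with means $\lambda_j>0$. Here $f$ is Poisson, or negative binomial with a common shape $r$. Let $\mu=S\beta$ minimize*
$$
\sum_j\mathrm{KL}\big(f(\cdot\mid\mu_j)\,\|\,f(\cdot\mid\lambda_j)\big)
$$
*over $\beta\ge0$. There is a coherent forecast with marginals $f(\cdot\mid\mu_j)$. At every coherent outcome, it lowers the summed log score by exactly the minimum value.*

For the means $\lambda_1=2$, $\lambda_2=4$, $\lambda_U=9$ used by Corani et al. (2022), the reconciled forecasts are Poisson with means $2.45$, $4.90$ and $7.35$. The gain is $15-2\sqrt{54}\approx0.303$ at every outcome.

### 5.4 Computing the reconciled distribution

Program (3) has exponentially many variables. It can nevertheless be solved by the method of Frank and Wolfe (1956), given a routine that maximizes $\sum_j\phi_j(y_j)$ over $y\in\mathcal C$. Routines of this type play the same role in multimarginal optimal transport (Altschuler and Boix-Adserà, 2023).

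**Theorem 5.**

*(a) Let $0<\delta\le1$. On trees, and on temporal hierarchies with a fixed number of levels, (4) can be attained with $e^\delta$ on the right. Round $t$ takes a number of arithmetic operations polynomial in $n,K,M,t,1/\delta$. It outputs an explicit list of coherent vectors with their probabilities.*

*Now consider two-way tables with $K=1$, whose series are the cells, the row sums, the column sums and the total.*

*(b) Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm samples from a coherent forecast whose summed log score exceeds that of the base forecasts by at most $1/2$ at every outcome.*

*(c) Suppose one-way functions exist. For every polynomial-time sequential rule, every polynomial horizon $T$ and all large square tables, there is a random sequence with expected log-score regret $E\sum_jR_j(T)\ge T/2$. In this sequence the base forecasts are the true marginals of the outcomes.*

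This gives a dichotomy for grouped series. Suppose the bottom series are indexed by several attributes, and each level aggregates according to a subset of the attributes. If these subsets are nested, the hierarchy is a tree and (a) applies.

Otherwise two subsets are incomparable. Choose from each an attribute that the other lacks, and give every remaining attribute a single value. Each series is then a cell, a row sum, a column sum or the total of a two-way table, and rows and columns both occur. The proofs of (b) and (c) apply unchanged.

## 6. Conclusions

Probabilistic reconciliation can be guaranteed to help. For real-valued forecasts, a closed-form correction of projection lowers the energy score at every outcome, and no other sample-wise rule does so. For counts, the total log score need never be worse than that of the base forecasts, and the worst-case price for any one series is exactly $\log n$. For crossing groupings and general base pmfs, the remaining obstacle is computational.

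These are worst-case results, and we have not compared average accuracy on real data. Two questions remain open. One is whether counts on a tree can be reconciled efficiently with a guarantee on the energy score. The other is whether Proposition 1 extends to negative binomial forecasts with different shapes.

## Appendix A. Proofs for real-valued forecasts

**Lemma 1.** *For $v\in\mathfrak s$ and $h\ge0$,*
$$
E\big\|v+hZ/\sqrt V\big\|^\alpha=(\|v\|^2+h^2)^{\alpha/2}.
$$

*Proof.* Assume $h>0$ and put $\nu=m+\alpha$. The vector $Z$ is standard Gaussian on the $m$-dimensional Euclidean space $(\mathfrak s,\|\cdot\|)$. By the moments of the chi-squared distribution,
$$
E\big\|Z/\sqrt V\big\|^\alpha=\frac{\Gamma((m+\alpha)/2)}{\Gamma(m/2)}\cdot\frac{\Gamma((\nu-\alpha)/2)}{\Gamma(\nu/2)}=1 .
$$
This settles the case $v=0$.

For general $v$ we use two standard formulas, in which $c_\alpha>0$ is a constant:
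$$
r^\alpha=c_\alpha\int_0^\infty\frac{1-e^{-tr^2}}{t^{1+\alpha/2}}\,dt,\qquad
Ee^{-t\|v+\sigma Z\|^2}=(1+2t\sigma^2)^{-m/2}\exp\Big(\frac{-t\|v\|^2}{1+2t\sigma^2}\Big).
$$
Combine them and substitute $s=t/(1+2t\sigma^2)$. This gives
$$
E\|v+\sigma Z\|^\alpha-E\|\sigma Z\|^\alpha=c_\alpha\int_0^{1/(2\sigma^2)}(1-2s\sigma^2)^{\nu/2-1}\,\frac{1-e^{-s\|v\|^2}}{s^{1+\alpha/2}}\,ds .
$$
Now set $\sigma^2=h^2/V$. The density of $V$ at $x$ is proportional to $x^{\nu/2-1}e^{-x/2}$, so a shift of the integration variable yields
$$
E\Big[(1-2sh^2/V)^{\nu/2-1}\,\mathbb 1\{V>2sh^2\}\Big]=e^{-sh^2}.
$$
By Tonelli's theorem,
$$
E\big\|v+hZ/\sqrt V\big\|^\alpha-h^\alpha=c_\alpha\int_0^\infty\frac{e^{-sh^2}-e^{-s(h^2+\|v\|^2)}}{s^{1+\alpha/2}}\,ds=(\|v\|^2+h^2)^{\alpha/2}-h^\alpha .\qquad\square
$$

**Proof of Theorem 1.** Condition on $X$, and apply Lemma 1 with $v=\Pi X-y$ and $h=\|X-\Pi X\|$. By (1),
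$$
E\|\tilde X-y\|^\alpha=E\|X-y\|^\alpha\qquad\text{for all }y\in\mathfrak s. \tag{5}
$$
Let $\tilde X'$ be an independent draw from $\tilde P$. Integrating (5) over $y\sim\tilde P$ gives $E\|X-\tilde X'\|^\alpha=E\|\tilde X-\tilde X'\|^\alpha$. Hence
$$
\mathcal D(\hat P,\tilde P)=E\|\tilde X-\tilde X'\|^\alpha-E\|X-X'\|^\alpha .
$$
Together with (5), this is the stated identity. If $\hat P$ is not coherent, then $\hat P\ne\tilde P$ and the gain is positive.

Finally, let $Q\ne\tilde P$ be coherent. The average of $\mathrm{ES}(\hat P,y)-\mathrm{ES}(Q,y)$ over $y\sim\tilde P$ equals $\frac12\mathcal D(\hat P,\tilde P)-\frac12\mathcal D(Q,\tilde P)$. So the worst-case gain of $Q$ is strictly smaller. $\square$

**Proof of Theorem 2.** Let $z$ be coherent. The base forecast $\delta_z$ scores zero at the outcome $z$, and no other forecast does. Hence $\kappa_z=\delta_z$.

Fix any $x$, let $Y\sim\kappa_x$, and put $g(y)=E\|Y-y\|^\alpha-\|x-y\|^\alpha$. Apply the rule to $(1-t)\delta_z+t\delta_x$. The score at a coherent outcome $y$ changes by
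$$
t\,\big(g(y)-g(z)\big)+O(t^2).
$$
Domination forces $g(y)\le g(z)$ for all coherent $y$ and $z$. So $g$ equals a constant $c$ on the coherent set.

(a) Let $\sigma_x$ be the distribution that (2) assigns to $x$. By (5), the function
$$
y\mapsto\int\|u-y\|^\alpha\,(\kappa_x-\sigma_x)(du)
$$
equals $c$ on $\mathfrak s$. Integrating it against $\sigma_x-\kappa_x$, which has total mass zero, gives $\mathcal D(\kappa_x,\sigma_x)=0$. Thus $\kappa_x=\sigma_x$. This is not a point mass when $x\notin\mathfrak s$.

(b) Take $y=kSb$ with $b\in\mathbb N^m\setminus\{0\}$ and let the integer $k$ tend to infinity. For fixed $u$, the quantity $\|u-y\|-\|y\|$ is bounded by $\|u\|$ in absolute value and tends to $-\langle u,Sb\rangle/\|Sb\|$. The inner product is the one associated with $\|\cdot\|$. Dominated convergence gives
$$
\langle\Pi x-EY,\,Sb\rangle=c\,\|Sb\|\qquad\text{for all }b\in\mathbb N^m .
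$$
The left side is additive in $b$. Since $m\ge2$, the triangle inequality for the first two columns of $S$ is strict, so $c=0$. Hence $\Pi x=EY$, which is nonnegative. $\square$

## Appendix B. Proofs for count forecasts

**Proof of Theorem 3.** Fix a round and drop the index $t$. Let $r_a(y)=\ell(Q_j,y_j)-\ell(\hat p_a,y_j)$. By the definition of the weights, the left side of (4) is multiplied in this round by $\sum_aw_ae^{\eta_jr_a(y)}$. It starts at $1$, so it suffices to prove
$$
\sum_aw_ae^{\eta_jr_a(y)}\le1\qquad\text{for all }y\in\mathcal C. \tag{6}
$$
A minimizer $Q$ of (3) exists by compactness and lower semicontinuity. At $Q$, the derivative of the objective in the direction $\delta_y-Q$ is nonnegative.

*Log score.* The minimum is finite, so $Q_j(k)>0$ whenever $w_a\hat p_a(k)>0$. Omitting zero terms, the derivative is $1-\sum_aw_a\hat p_a(y_j)/Q_j(y_j)$. Its nonnegativity is (6). The average of this derivative over $y\sim Q$ is zero, so equality holds on the support of $Q$. This gives the fixed-point equation of Section 5.1.

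*RPS.* Let $F_j$ and $\hat F_a$ be the distribution functions of $Q_j$ and $\hat p_a$, as vectors indexed by $k=0,\dots,K_j-1$. Put
$$
u_a=\hat F_a-F_j,\qquad v_j=\big(\mathbb 1\{y_j\le k\}\big)_k-F_j,\qquad \xi_a(y)=2\eta_j\,u_a\cdot v_j .
$$
Up to a constant, the objective is $\sum_aw_a\eta_j|u_a|^2$, where $|\cdot|$ is the Euclidean norm. The derivative condition reads $\sum_aw_a\xi_a(y)\le0$.

Since $|u_a|^2,|v_j|^2\le K_j$, we have $|\xi_a|\le\frac12$ and $\xi_a^2\le\eta_j|u_a|^2$. Also $r_a=2u_a\cdot v_j-|u_a|^2$. Therefore
$$
\eta_jr_a\le\xi_a-\xi_a^2\le\log(1+\xi_a), \tag{7}
$$
and (6) follows. $\square$

**Proof of Theorem 4.** We may assume that the rule is deterministic, since replacing a random forecast by its mean cannot raise the expected log score. The difficulty is that the rule may put mass on outcomes that never occur, in order to give different series different probabilities. We make this too expensive by letting the base forecasts disagree very slightly for a very long time.

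*The sequence.* Let $s=S\mathbf 1$. The outcomes are $y_t=z_ts$ with $z_t\in\{0,1\}$. Fix $B\ge1$ and $0<\theta\le\frac14$. There are $n$ consecutive blocks of $\lceil B/\theta^2\rceil$ rounds.

The base forecast of series $j$ puts mass $p_{t,j}$ on $s_j$ and the rest on $0$. Here $p_{t,j}=\frac12+\theta$ in block $j$, and $p_{t,j}=\frac12$ otherwise. Let $P^j$ be the law of independent bits $z_t$ with these probabilities.

For $p,q\in[\frac12,\frac12+\theta]$, the Bernoulli divergence satisfies
$$
\mathrm{KL}(p\|q)\le\frac{2(p-q)^2}{1-4\theta^2}. \tag{8}
$$
Consequently $\mathrm{KL}(P^k\|P^j)\le11B$ for all $j,k$.

*The wasted mass is bounded.* The assumed guarantee forces $Q_{t,j}(0)>0$ and $Q_{t,j}(s_j)>0$. Put
$$
e_{t,j}=1-Q_{t,j}(0)-Q_{t,j}(s_j),\qquad q_{t,j}=\frac{Q_{t,j}(s_j)}{1-e_{t,j}},\qquad e_t=\sum_je_{t,j}.
$$
Given the past, the expected regret of series $j$ in round $t$ under $P^k$ is
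$$
\mathrm{KL}(p_{t,k}\|q_{t,j})-\mathrm{KL}(p_{t,k}\|p_{t,j})-\log(1-e_{t,j}). \tag{9}
$$
This is at least $e_{t,j}-\mathrm{KL}(p_{t,k}\|p_{t,j})$. Summing over $t$ and $j$, and using $R_j\le\rho$, we get
$$
E^k\sum_te_t\le n(\rho+11B)\qquad\text{for every }k. \tag{10}
$$

*All series share one forecast.* Suppose a coherent vector has $y_j\in\{0,s_j\}$ for all $j$. Its bottom entries are then bits, and they are equal within each series. By connectedness the vector is $0$ or $s$. Hence $|Q_{t,j}(s_j)-Q_t(s)|\le e_t$, and so $|q_{t,j}-Q_t(s)|\le2e_t$.

Let $\bar q_t$ be the point of $[\frac12,\frac12+\theta]$ nearest to $Q_t(s)$. Clip $q_{t,j}$ to the same interval. Pinsker's inequality and (8) give
$$
\mathrm{KL}(p_{t,j}\|q_{t,j})\ge2(p_{t,j}-\bar q_t)^2-8\theta e_t\ge(1-4\theta^2)\,\mathrm{KL}(p_{t,j}\|\bar q_t)-8\theta e_t .
$$
The numbers $\bar q_t$ are the conditional probabilities of a law $\bar Q$ on bit sequences. By (9) with $k=j$, the chain rule and (10),
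$$
\rho\ge E^jR_j\ge(1-4\theta^2)\,\mathrm{KL}(P^j\|\bar Q)-8\theta n(\rho+11B).
$$

*Conclusion.* Let $J$ be uniform on $\{1,\dots,n\}$ and let $z\sim P^J$. The average of $\mathrm{KL}(P^j\|\bar Q)$ over $j$ is at least the mutual information $I(J;z)$.

By Hoeffding's inequality, the block with the most ones identifies $J$ with error probability at most $ne^{-B/2}$. Fano's inequality then gives $I(J;z)\ge\log n-o(1)$ as $B\to\infty$, uniformly in $\theta$. Let first $\theta\to0$ and then $B\to\infty$ to obtain $\rho\ge\log n$. $\square$

**Proof of Proposition 1.** The natural parameter of $f$ is $\vartheta(\mu)=\log\mu$ in the Poisson case, and $\vartheta(\mu)=\log\frac{\mu}{r+\mu}$ in the negative binomial case.

The $j$th term of the objective has derivative $\vartheta(\mu_j)-\vartheta(\lambda_j)$. This increases from $-\infty$ and is positive for $\mu_j>\lambda_j$. So the objective is convex, its minimum is attained at some $\beta>0$, and $S^\top(\vartheta(\mu)-\vartheta(\lambda))=0$.

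For coherent $y$,
$$
\sum_j\log\frac{f(y_j\mid\mu_j)}{f(y_j\mid\lambda_j)}=\big(\vartheta(\mu)-\vartheta(\lambda)\big)\cdot(y-\mu)+\sum_j\mathrm{KL}\big(f(\cdot\mid\mu_j)\,\|\,f(\cdot\mid\lambda_j)\big).
$$
The first term vanishes because $y-\mu\in\mathfrak s$.

To obtain the marginals, draw the bottom series as conditionally independent Poisson variables with means $G\beta_i$. Take $G=1$ in the Poisson case. Otherwise let $G$ be a common gamma variable with shape $r$ and mean $1$. $\square$

## Appendix C. Proof of Theorem 5

**Part (a): the maximization routine.** On a tree, store for each node the best value of $\sum\phi_j$ over its subtree, as a function of the node's count. Children are merged one at a time by max-plus convolution.

On a temporal hierarchy with $L$ upper levels, scan the bottom series in time order. The state is the running sum of the current aggregate at each level, so there are at most $(mK+1)^L$ states.

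**Part (a): the iteration.** Let $0<\epsilon\le1$. We find $Q$ satisfying (6) with $1+2\epsilon$ on the right. Taking $\epsilon=\delta/(4t^2)$ at round $t$ then proves the claim, since $\prod_t(1+\delta/(2t^2))\le e^\delta$. Each step below replaces $Q$ by $(1-\gamma)Q+\gamma\delta_y$.

*Log score.* Let $D=\sum_j(K_j+1)$, and define
$$
c_{j,k}=\sum_lw_{(j,l)}\hat p_{(j,l)}(k)+\frac\epsilon D,\qquad \Phi(Q)=\sum_{j,k}c_{j,k}\log Q_j(k)\le0 .
$$
The coefficients sum to $C=1+\epsilon$. Start from the uniform mixture of $D$ coherent vectors, one with $y_j=k$ for each pair $(j,k)$. Then $\Phi\ge-2\log D$.

Use the routine to find $y$ maximizing $H=\sum_jc_{j,y_j}/Q_j(y_j)$. If $H\le1+2\epsilon$, stop, since the required inequality holds. Otherwise $(H-C)/H\ge\epsilon/3$.

Put $x_{j,k}=\mathbb 1\{y_j=k\}/Q_j(k)$. Then $\sum c_{j,k}x_{j,k}=H$ and $0\le x_{j,k}\le HD/\epsilon$. It follows that $\sum c_{j,k}(x_{j,k}-1)^2\le H^2D/\epsilon$.

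Take $\gamma=\epsilon^2/(6DH)$. Since $\log(1+u)\ge u-u^2$ for $u\ge-\frac12$, the step increases $\Phi$ by
$$
\sum_{j,k}c_{j,k}\log\big(1+\gamma(x_{j,k}-1)\big)\ge\gamma(H-C)-\frac{\gamma^2H^2D}{\epsilon}\ge\frac{\epsilon^3}{36D}.
$$
So there are at most $72D\epsilon^{-3}\log D$ steps.

*RPS.* The objective $\sum_aw_a\eta_j|u_a|^2$ lies in $[0,\frac14]$. Use the routine to maximize $g=\sum_aw_a\xi_a(y)$, which is at most $\frac12$. If $g\le2\epsilon$, stop, since (7) gives the required inequality.

Otherwise take $\gamma=2g$. The objective decreases by at least $\gamma g-\gamma^2/4=g^2\ge4\epsilon^2$. So there are at most $1/(16\epsilon^2)$ steps.

**Parts (b) and (c).** Positive one-in-three satisfiability is NP-complete (Schaefer, 1978). Given an instance, add one new variable to all clauses, and require exactly two of the four variables in each clause to be true. The solutions now come in complementary pairs. Those in which the new variable is true are the solutions of the original instance.

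Form a table with one row per variable and one column per clause, padded with zero rows and columns if needed. An assignment fills cell $(u,c)$ with the value of $u$ if $u$ occurs in clause $c$, and with $0$ otherwise. The base forecasts are as follows:

- a cell $(u,c)$ with $u\in c$ is uniform on $\{0,1\}$, and every other cell equals $0$;
- the row of a variable with $d$ occurrences is uniform on $\{0,d\}$;
- each clause column equals $2$, and the total equals twice the number of clauses;
- padding rows and columns equal $0$.

A coherent vector lying in the support of every base forecast encodes a solution. Conversely, take any solution and choose between it and its complement with a fair coin. The resulting outcome $y$ has exactly the base forecasts as its marginals. Hence, for every coherent $Q$ chosen before the coin is tossed,
$$
E\sum_j\log\frac{\hat p_j(y_j)}{Q_j(y_j)}=\sum_j\mathrm{KL}(\hat p_j\|Q_j)\ge\sum_j\big(1-Q_j(\operatorname{supp}\hat p_j)\big)\ge1-Q(\text{solutions}). \tag{11}
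$$

Under the guarantee in (b), the left side of (11) is at most $\frac12$. One sample from $Q$ then solves any satisfiable instance with probability at least $\frac12$. Solutions can be checked, so $\mathrm{NP}=\mathrm{RP}$.

For (c), draw in each round a fresh random input to a one-way function. Encode the inversion of its output as an instance of the above form. The standard reductions convert preimages into solutions, and solutions into preimages, in polynomial time. Present the base forecasts of this instance, and generate the outcome from the known solution and a fair coin.

Suppose the expected value of $Q_t(\text{solutions})$, averaged over the $T$ rounds, exceeded $\frac12$. An inverter could choose a random round, simulate the earlier rounds with inputs of its own, insert its challenge and sample from $Q_t$. It would succeed with probability above $\frac12$, contradicting one-wayness. Summing (11) over the rounds therefore gives $E\sum_jR_j(T)\ge T/2$. $\square$

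## References

Altschuler, J. M., Boix-Adserà, E. (2023). Polynomial-time algorithms for multimarginal optimal transport problems with structure. *Math. Program.* 199.

Athanasopoulos, G., Hyndman, R. J., Kourentzes, N., Petropoulos, F. (2017). Forecasting with temporal hierarchies. *Eur. J. Oper. Res.* 262.

Caffarelli, L., Silvestre, L. (2007). An extension problem related to the fractional Laplacian. *Comm. Partial Differential Equations* 32.

Chan, H., Darwiche, A. (2005). On the revision of probabilistic beliefs using uncertain evidence. *Artif. Intell.* 163.

Chernov, A., Vovk, V. (2009). Prediction with expert evaluators' advice. *Proc. ALT.*

Corani, G., Azzimonti, D., Rubattu, N. (2022). Probabilistic reconciliation of count time series. arXiv:2207.09322.

Csiszár, I. (1975). I-divergence geometry of probability distributions and minimization problems. *Ann. Probab.* 3.

Frank, M., Wolfe, P. (1956). An algorithm for quadratic programming. *Naval Res. Logist. Quart.* 3.

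Grünwald, P. D., Dawid, A. P. (2004). Game theory, maximum entropy, minimum discrepancy and robust Bayesian decision theory. *Ann. Statist.* 32.

Landkof, N. S. (1972). *Foundations of Modern Potential Theory.* Springer.

Panagiotelis, A., Athanasopoulos, G., Gamakumara, P., Hyndman, R. J. (2021). Forecast reconciliation: a geometric view with new insights on bias correction. *Int. J. Forecast.* 37.

Panagiotelis, A., Gamakumara, P., Athanasopoulos, G., Hyndman, R. J. (2023). Probabilistic forecast reconciliation: properties, evaluation and score optimisation. *Eur. J. Oper. Res.* 306.

Predd, J. B., Seiringer, R., Lieb, E. H., Osherson, D. N., Poor, H. V., Kulkarni, S. R. (2009). Probabilistic coherence and proper scoring rules. *IEEE Trans. Inform. Theory* 55.

Schaefer, T. J. (1978). The complexity of satisfiability problems. *Proc. STOC.*

Székely, G. J., Rizzo, M. L. (2013). Energy statistics: a class of statistics based on distances. *J. Statist. Plann. Inference* 143.

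van Erven, T., Cugliari, J. (2015). Game-theoretically optimal reconciliation of contemporaneous hierarchical time series forecasts. In *Modeling and Stochastic Learning for Forecasting in High Dimensions.* Springer.

Vomlel, J. (2004). Integrating inconsistent data in a probabilistic model. *J. Appl. Non-Classical Logics* 14.

Wickramasuriya, S. L. (2024). Probabilistic forecast reconciliation under the Gaussian framework. *J. Bus. Econom. Statist.* 42.

Wickramasuriya, S. L., Athanasopoulos, G., Hyndman, R. J. (2019). Optimal forecast reconciliation for hierarchical and grouped time series through trace minimization. *J. Amer. Statist. Assoc.* 114.

Zambon, L., Azzimonti, D., Corani, G. (2024a). Efficient probabilistic reconciliation of forecasts for real-valued and count time series. *Stat. Comput.* 34.

Zambon, L., Azzimonti, D., Rubattu, N., Corani, G. (2024b). Probabilistic reconciliation of mixed-type hierarchical time series. *Proc. UAI*, PMLR 244.

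Zambon, L., Azzimonti, D., Corani, G. (2026). End-to-end probabilistic hierarchical forecasting of large hierarchies via probabilistic top-down. arXiv:2606.26774.

Zhang, B., Panagiotelis, A., Kang, Y. (2024). Discrete forecast reconciliation. *Eur. J. Oper. Res.* 318.
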